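\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{open}{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Solve}{\textup{\texttt{Solve}}}
\newcommand{\PP}{\mathbb{P}}

\title{Jigsaw percolation: A short proof of the threshold\\
for ring and bounded-degree puzzles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In jigsaw percolation, groups of people combine their puzzle pieces
whenever the groups are acquainted and their pieces fit. Brummitt,
Chatterjee, Dey and Sivakoff bounded the critical edge probability
$p_c(n)$ at which an Erd\H{o}s--R\'enyi social network solves a ring
puzzle or a connected puzzle of bounded degree. We prove both of their
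theorems, constants included, in about a page. The upper bound uses a
maximal packing of subtrees, and one count of walks and maps gives both
lower bounds. A further page recovers the theorem of Gravner and
Sivakoff that $p_c(n)\log n\to\pi^2/6$ for the ring, with an explicit
rate of convergence.
\end{abstract}

\section{Introduction}

A group may hold every piece of the answer to a problem and still fail
to find it, because the right people never talk. Brummitt, Chatterjee,
Dey and Sivakoff~\cite{BCDS} turned this observation into a percolation
model. Each of $n$ people holds one piece of a puzzle, and two graphs
on these people are given:
\begin{itemize}
\item a \emph{people graph}, whose edges join acquaintances;
\item a \emph{puzzle graph}, whose edges join holders of pieces that fit.
\end{itemize}
Everyone starts alone, and two groups unite once each graph has an edge
between them.

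The main results of~\cite{BCDS}, Theorems~\ref{thm:ring}
and~\ref{thm:bounded} below, say how dense a random people graph must be
for all $n$ people to unite. We give a short, self-contained proof of
them. It rests on two facts. A successful process passes through a group
of about $\log n$ people that is connected in both graphs, and for
sparse networks no such group exists. Conversely, every connected puzzle
offers $n^{1-o(1)}$ independent places at which a solution can start.

\subsection{Related literature}

The original proof~\cite{BCDS} has three parts: an upper bound for all
connected puzzles, a lower bound for the ring based on cut points, and a
lower bound for bounded degree based on an induction over the stages of
the dynamics. Gravner and Sivakoff~\cite[Section~3]{GS} found a single
first-moment argument that implies both lower bounds and shows that
$p_c(n)=\Theta(1/\log n)$ for bounded degree. It starts from the
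doubling argument of Aizenman and Lebowitz~\cite{AL}. Their lower bound,
together with the upper bound of~\cite{BCDS}, is the shortest earlier
route to the two theorems that we know of.

Gravner and Sivakoff also proved that $p_c(n)\log n\to\pi^2/6$ for the
ring~\cite[Theorem~4]{GS}, through an analogy with two-dimensional
bootstrap percolation~\cite{Holroyd}. When both graphs are random, the
order of the threshold was found by Bollob\'as, Riordan, Slivken and
Smith~\cite{BRSS}, and its constant by Cooley, Kapetanopoulos and
Makai~\cite{CKM}.

\subsection{Road map}

Section~\ref{sec:def} defines the process and Section~\ref{sec:results}
states the results. Section~\ref{sec:proof} proves
Theorems~\ref{thm:ring} and~\ref{thm:bounded}. Section~\ref{sec:sharp},
which is not needed for them, obtains the optimal constant for the ring.
Section~\ref{sec:disc} poses two questions.

\section{Formal definition of the process}\label{sec:def}

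Let the two graphs have vertex set $V$, with $|V|=n$. Call two disjoint
subsets of $V$ \emph{linked} if some people edge and some puzzle edge
run between them. The process begins with the partition of $V$ into
singletons, whose parts are called \emph{clusters}. In each step, every
connected component of the relation ``linked'' on the current clusters
is fused into one cluster. The event that $V$ eventually becomes a
single cluster is denoted by $\Solve$.

We will use a description that does not involve time. Recursively, call
a set \emph{assembled} if it is a singleton or the union of two
disjoint, linked, assembled sets. Then
\begin{equation}\label{eq:assembled}
\Solve=\{V\text{ is assembled}\}.
\end{equation}
Indeed, the clusters fused in one step can be attached one at a time, so
every cluster is assembled. Conversely, by induction, every assembled
set lies within one final cluster, since distinct final clusters are not
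linked. Note that an assembled set induces a connected subgraph of both
graphs, and stays assembled when edges are added.

\section{Statement of results}\label{sec:results}

From now on the puzzle graph is deterministic and connected, and each
pair of vertices is a people edge independently with probability
$p=1-q$. For $n\ge2$, the polynomial $p\mapsto\PP_p(\Solve)$ increases
from $0$ to $1$ on $[0,1]$.

\begin{definition}
The \emph{critical value} $p_c(n)$ is the solution $p\in(0,1)$ of
$\PP_p(\Solve)=1/2$.
\end{definition}

\begin{theorem}[Ring puzzle]\label{thm:ring}
For the cycle on $n$ vertices,
\[
\frac1{27\log n}\le p_c(n)\le(1+o(1))\frac{\pi^2}{6\log n}.
\]
At $p=\lambda/\log n$, the probability of $\Solve$ tends to $0$ if
$\lambda\le1/27$ and to $1$ if $\lambda>\pi^2/6$.
\end{theorem}

\begin{theorem}[Puzzles of bounded degree]\label{thm:bounded}
Fix $D\ge2$ and consider connected puzzles of maximum degree at most
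$D$. At $p=\lambda/\log n$, the probability of $\Solve$ tends to $0$ if
$\lambda<1/(2eD^2)$ and to $1$ if $\lambda>\pi^2/6$. Hence
$p_c(n)=\Theta(1/\log n)$. In particular, for every $b>0$ we have
$p_c(n)=\omega(n^{-b})$, and $\PP_p(\Solve)\to0$ if $p=O(n^{-b})$.
\end{theorem}

\begin{remark}
These statements contain Theorems~1 and~2 of~\cite{BCDS}. The lower
bound of order $1/\log n$ in Theorem~\ref{thm:bounded} is due
to~\cite{GS}, where the constant is of order $1/D$ rather than $1/D^2$.
\end{remark}

\begin{theorem}[Optimal constant for the ring]\label{thm:sharp}
For the cycle on $n$ vertices,
\[
p_c(n)=\frac{\pi^2}{6\log n}
+O\biggl(\Bigl(\frac{\log\log n}{\log n}\Bigr)^{3/2}\biggr),
\]
and $\PP_{\lambda/\log n}(\Solve)\to0$ for every $\lambda<\pi^2/6$.
\end{theorem}

The leading term and the last assertion are due to~\cite{GS}. We have
not seen the error term in the literature.

Our upper bound keeps the mechanism of~\cite{BCDS}, in which a cluster
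grows one vertex at a time from one of many blocks. There the blocks
come from a decomposition of the whole puzzle, proved by an induction
with three cases. A two-sided estimate of a finite product and a
conditioning on the first solved block follow. But the blocks need not
cover the puzzle. Any maximal packing of subtrees will do, and counting
components shows that it is large. The other two steps reduce to a
comparison with an integral and a union bound.

Our lower bound follows the first-moment scheme of~\cite{AL,GS,BRSS}.
In~\cite{GS} it requires an exponential moment estimate, Kesten's
percolation bound on the number of connected sets, and an optimization
over the size of the set. We instead encode one spanning tree by a walk
and the other by a map, which leaves a geometric series. The map is a
crude substitute for the use of Cayley's formula in~\cite{BRSS}.

\section{Random people graphs solving ring and bounded-degree puzzles}
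\label{sec:proof}

\subsection{Upper bound for every connected puzzle}

The constant $\pi^2/6$ comes from the decreasing function
$g(x)=-\log(1-e^{-x})=\sum_{i\ge1}e^{-ix}/i$, whose integral over
$(0,\infty)$ is $\sum_{i\ge1}i^{-2}=\pi^2/6$. Since $q\le e^{-p}$,
\begin{equation}\label{eq:product}
\prod_{j\ge1}(1-q^j)\ge\exp\Bigl(-\sum_{j\ge1}g(jp)\Bigr)
\ge e^{-\pi^2/(6p)}.
\end{equation}

\begin{proposition}\label{prop:upper}
For any connected puzzles, $\PP_p(\Solve)\to1$ if
$p\ge\dfrac{\pi^2}{6(\log n-7\log\log n)}$.
\end{proposition}

\begin{proof}
Let $m=\lceil(\log n)^3\rceil$. In a spanning tree of the puzzle, choose
a maximal family $T_1,\dots,T_K$ of edge-disjoint subtrees with $m$
edges each. Deleting their edges leaves $Km+1$ components, and by
maximality each component has at most $m$ vertices. So $n\le(Km+1)m$,
which gives $n/m^2-1\le K\le n$. No two of the $T_i$ share two vertices,
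since they would then share the path between them.

For each $i$, list $V$ as $v_0,\dots,v_{n-1}$, beginning with the
vertices of $T_i$, so that every vertex after the first has an earlier
puzzle neighbor. Say that the list \emph{breaks at} $j\ge1$ if $v_j$ has
no earlier people neighbor. Within a list these events are independent
and have probabilities $q^j$. If some list never breaks, then $V$ is
assembled, one vertex at a time.

Whether list $i$ breaks at some $j\le m$ depends only on pairs of
vertices of $T_i$, so these $K$ events are independent. By
\eqref{eq:product}, each has probability at most $1-(\log n)^7/n$. If
the puzzle is not solved, then either all of them occur or some list
breaks at some $j>m$. Therefore
\[
1-\PP_p(\Solve)\le\exp\bigl(-K(\log n)^7/n\bigr)+n^2q^m.
\]
Both terms tend to $0$, because $K\ge(1-o(1))n/(\log n)^6$ and
$q^m\le e^{-(\log n)^2}$.
\end{proof}

\subsection{Lower bound for puzzles of bounded degree, including the ring}

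\begin{proposition}\label{prop:lower}
If the puzzle has maximum degree at most $D$, then for every integer
$1\le k<n$,
\[
\PP_p(\Solve)\le n\sum_{m=k}^{2k-1}(2kD^2p)^m.
\]
For the ring, the factor $D^2$ may be omitted.
\end{proposition}

\begin{proof}
On $\Solve$, let $C$ be a smallest assembled set with more than $k$
vertices. It is the union of two smaller assembled sets, so $|C|=m+1$
with $k\le m<2k$.

Since $C$ is connected in the puzzle graph, it is the range of a puzzle
walk of $2m$ steps: walk around a spanning tree. This leaves at most
$nD^{2m}$ candidates for $C$. On the ring the candidates are arcs, so
there are at most $n$.

Fix a candidate $C$ and a vertex $o\in C$. If $C$ is connected in the
people graph, then the parent map $f\colon C\setminus\{o\}\to C$ of a
spanning tree rooted at $o$ makes the pairs $\{v,f(v)\}$ into $m$
distinct people edges. There are at most $(2k)^m$ maps, and each has
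this property with probability at most $p^m$. A union bound finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ring} and~\ref{thm:bounded}]
Proposition~\ref{prop:upper} gives the upper bounds. For the lower
bounds take $k=\lceil\log n\rceil$ and $p=\lambda/\log n$ with
$\lambda<1/(2eD^2)$. For large $n$, the ratio $2kD^2p$ is at most a
constant $\rho<1/e$, so
\[
\PP_p(\Solve)\le\frac{n\rho^{\log n}}{1-\rho}\to0.
\]
This proves Theorem~\ref{thm:bounded}, whose last assertions follow by
monotonicity in $p$. For the ring with $\lambda\le1/27$ and any
$n\ge3$, we have $2kp\le4/27$ and $\log(27/4)>1.9$. Hence
$\PP_p(\Solve)\le\frac{27}{23}n^{-0.9}$, which is less than $1/2$ and
tends to $0$. This proves Theorem~\ref{thm:ring}.
\end{proof}

\section{The optimal constant for the ring puzzle}\label{sec:sharp}

We now show that \eqref{eq:product} is nearly the true cost of starting
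a solution on the ring.

\begin{proposition}\label{prop:sharp}
There is an absolute constant $c$ with the following property. Let $p$
be small enough, let $t=\lceil\sqrt{p^{-1}\log p^{-1}}\,\rceil$, and let
$n>4t^2$. Then, for the ring,
\[
\PP_p(\Solve)\le n\exp\Bigl(-\frac{\pi^2}{6p}+c\,t\log t\Bigr).
\]
\end{proposition}

The idea is to apply the doubling argument repeatedly, each time
counting only the vertices not yet used. This records the growth in
coarse steps, as Holroyd's hierarchies do~\cite{Holroyd}. The record,
however, is just a sequence of $t$ arcs, and growth and mergers need no
separate treatment.

\begin{lemma}\label{lem:double}
If $S$ is assembled, $W\subseteq S$ and $1\le k<|W|$, then some
assembled $C\subseteq S$ satisfies $k<|C\cap W|\le2k$.
\end{lemma}

\begin{proof}
A smallest assembled $C\subseteq S$ with $|C\cap W|>k$ is the union of
two assembled sets that each contain at most $k$ points of $W$.
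\end{proof}

\begin{lemma}\label{lem:attach}
Let $U$ and $B$ be disjoint sets of vertices, and let $o\in B$. Let $E$
be the event that every vertex of $B$ is joined to $U\cup\{o\}$ by a
people path inside $U\cup B$. Then $E$ depends only on the pairs in
$U\cup B$ that meet $B$, and
\[
\PP_p(E)\le\bigl(1-q^{|U|}+|B|p\bigr)^{|B|-1}.
\]
\end{lemma}

\begin{proof}
A shortest such path has all its vertices in $B$, except perhaps the
last. This gives the first claim. On $E$, choose a shortest path from
each $v\in B\setminus\{o\}$. Set $f(v)=*$ if its first step enters $U$,
and otherwise let $f(v)\in B$ be the next vertex. Distances decrease
along $f$, so no vertex points to itself and no two point to each other.

Now fix a map $f$ with these two properties. It asks that $v$ have a
people neighbor in $U$ when $f(v)=*$, and that $\{v,f(v)\}$ be a people
edge otherwise. For different $v$ these requests concern disjoint sets
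of pairs, and their probabilities are $1-q^{|U|}$ and $p$, respectively.
Summing the product of these weights over all maps
$B\setminus\{o\}\to B\cup\{*\}$ gives the bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
On $\Solve$, Lemma~\ref{lem:double} with $S=W=V$ gives an assembled arc
$I$ with $2t^2<|I|\le4t^2$. Put $U_0=\emptyset$. For $i=1,\dots,t$,
apply the lemma with $S=I$, $W=I\setminus U_{i-1}$ and $k=t$. We obtain
an assembled arc $C_i\subseteq I$ such that
\[
B_i:=C_i\setminus U_{i-1}\quad\text{satisfies}\quad t<|B_i|\le2t,
\]
and we put $U_i=U_{i-1}\cup C_i$. The lemma applies each time, since
$|W|>2t^2-2t(i-1)>t$. All the $C_i$ lie in one arc of $4t^2$ vertices,
so there are at most $n(4t^2)^{2t}$ possible sequences
$(C_1,\dots,C_t)$.

Fix one such sequence and vertices $o_i\in B_i$. Write $u_i=|U_i|$, so
that $t^2<u_t\le2t^2$. If $C_i$ is assembled, then it is connected in
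the people graph, so the event $E_i$ of Lemma~\ref{lem:attach} for
$(U_{i-1},B_i,o_i)$ occurs. The $E_i$ depend on disjoint sets of pairs.
The function $h(j)=1-q^j+2tp$ is increasing and at least $p$, so
\begin{equation}\label{eq:sequence}
\PP_p(E_1\cap\dots\cap E_t)\le\prod_{i=1}^t h(u_{i-1})^{|B_i|-1}
\le p^{-t}\prod_{j=1}^{u_t}h(j).
\end{equation}

It remains to estimate the last product. From $q^j\le1/(1+jp)$ we get
$1/(1-q^j)\le1+1/(jp)$, and hence $h(j)\le(1-q^j)\exp(2tp+2t/j)$. Since
$t^2p=O(\log t)$,
\[
\prod_{j=1}^{u_t}h(j)\le e^{O(t\log t)}\prod_{j=1}^{t^2}(1-q^j).
\]
Write $q=e^{-\varepsilon}$, so that $1/\varepsilon=1/p+O(1)$ and
$t^2\varepsilon\ge\log(1/p)$. We have $g(x)=O(\log(1/x))$ near $0$ and
$g(x)=O(e^{-x})$ near $\infty$. Thus
\[
-\log\prod_{j=1}^{t^2}(1-q^j)=\sum_{j=1}^{t^2}g(j\varepsilon)
\ge\frac1\varepsilon\int_\varepsilon^{t^2\varepsilon}g(x)\,dx
=\frac{\pi^2}{6p}-O(\log t).
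\]
Finally $(4t^2)^{2t}p^{-t}=e^{O(t\log t)}$, so summing
\eqref{eq:sequence} over all sequences proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\Delta=(\log n)^{1/2}(\log\log n)^{3/2}$, and define $p$ by
$\pi^2/(6p)=\log n+a\Delta$, where $a>0$ is a constant. For large $n$ we
have $1/p\le\log n$, so $t\log t\le c'\Delta$ for an absolute constant
$c'$. If $a>cc'$, then Proposition~\ref{prop:sharp} gives
$\PP_p(\Solve)\to0$. Together with Proposition~\ref{prop:upper} and
monotonicity, this proves the theorem.
\end{proof}

\section{Discussion and open questions}\label{sec:disc}

Conjecture~1 of~\cite{BCDS} proposes, for the ring, a second term
$c_2(\log n)^{-1-b}$ in the expansion of $p_c(n)$. By
Theorem~\ref{thm:sharp}, such a term with $c_2\ne0$ must have
$b\ge1/2$. The exponent $3/2$ is suggested by a computation reported
in~\cite{BCDS}, and it is known to be correct for two-dimensional
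bootstrap percolation~\cite{GHM}.

\begin{open}
For the ring, is $\pi^2/(6\log n)-p_c(n)$ positive and of order
$(\log n)^{-3/2}$?
\end{open}

Lemmas~\ref{lem:double} and~\ref{lem:attach} hold for every puzzle. The
proof of Proposition~\ref{prop:sharp} uses the ring only to count the
sequences $(C_1,\dots,C_t)$. On the two-dimensional torus a connected
set can have exponentially many shapes, so this count would affect the
leading constant. The following question was left open in~\cite{GS}.

\begin{open}
Is the transition sharp for the two-dimensional torus puzzle?
\end{open}

\end{document}
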